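\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Lin}{\mathcal A}
\newcommand{\dist}{\mathfrak d}
\newcommand{\n}[2]{\|#1\|_{(#2)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Nonlinear stability of equilibrium cosmologies]{Nonlinear stability of Weyl universes and of equilibrium cosmologies with arbitrary spatial geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl universes are static space-times with a constant scale connection $H\,dt$ and spatial curvature $\kappa$. \citet{Scholz07} found them to be attractors within a two-parameter class of Robertson-Walker geometries. We remove all symmetry assumptions. If the scale invariant Einstein equation has a texture (a wave map) as its source, every Weyl universe with $\kappa/H^2>-1$ is nonlinearly asymptotically stable, the closed ones included. Perturbations decay like $e^{-Ht}$, which is optimal on compact spaces. More generally, each closed Riemannian $n$-manifold with $\Ric>-(n-1)H^2$ is the space of an equilibrium. The equilibrium is nonlinearly stable if an explicit quadratic form is positive definite, and nonlinearly unstable if the form takes a negative value. The first case holds for all large $H$. In terms of ordinary general relativity, every closed manifold therefore carries a future stable, linearly expanding solution which satisfies the strong and the dominant energy condition.
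\end{abstract}

\maketitle

\section{Introduction}
An equilibrium is of use in cosmology only if it survives disturbances which do not share its symmetry. \citet{Scholz07} argued that integrable Weyl geometry has natural equilibria, the {\em Weyl universes}. They are static Robertson-Walker geometries of curvature $\kappa$ with the scale connection $H\,dt$, and they depend essentially on the module $\zeta=\kappa/H^2$ only. He gave two stability statements for them. They attract the solutions of $a''a+a'^2=const$ (his theorem 1), and they are stable or neutral states of a homogeneous fluid with a heuristic self binding energy (his proposition 2). Both statements concern Robertson-Walker geometries alone. He also asked which other assumptions on matter lead to stability.

His fluid cannot be kept when inhomogeneities are admitted. In the notation of his section 9 it has $dp/d\rho=-\alpha$ and $d\mu/d\rho=2\alpha$ at equilibrium. Its squared sound speed is thus $-\frac12$, and the Euler equations are not hyperbolic. We replace it by a {\em texture}, i.e., a wave map into a Riemannian manifold. On a Weyl universe the texture has the same energy density and pressure as the fluid, but its Cauchy problem is well posed. With this source the stability problem can be solved without symmetry, and for a much larger class of equilibria.

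After a review of earlier work and notation (section 2) we introduce the field equation. Any Riemannian metric $\gamma$ with $\Ric(\gamma)+(n-1)H^2\gamma>0$ gives an equilibrium solution for a suitable target (section 3). The main tool is a generalization of Scholz's warp gauge to space-times without symmetry. In this gauge all metric components, including lapse and shift, obey autonomous wave equations with the same friction and mass terms (section 4). Energy estimates (section 5) then show that {\em all Weyl universes of positive energy density are nonlinear attractors}, and they give the optimal rate (section 6, theorem \ref{thm Weyl}). This covers the closed models with $\zeta\approx2.6$ which Scholz favoured.

For general $\gamma$ the linearized equation is not self-adjoint. We find a scalar product in which its spatial operator becomes symmetric (section 7). The {\em sign of one eigenvalue then decides between nonlinear stability and instability} (section 8, theorem \ref{thm criterion}). Both signs occur on the 3-sphere. For large $H$ the sign is always positive, so {\em every closed Riemannian manifold is the space of a stable equilibrium} (section 9, theorem \ref{thm all}).

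\section{Geometric preliminaries}
In Riemann gauge a Weyl universe expands linearly. Our question therefore belongs to the study of future stability without accelerated expansion. \citet{AM} proved stability of vacuum cones over negative Einstein spaces, under conditions on their deformation theory. Matter was added to the Milne model by \citet{AF} and \citet{FOW}, among others. On the 3-torus \citet{Bernhardt} treated decelerated scalar field solutions, and \citet{BFW} the Einstein-de Sitter model with a polytropic fluid. In these results the limiting space is flat or negative Einstein. Arbitrary spatial topology is accessible under accelerated expansion \citep{Ringstrom08,Ringstrom13}, which violates the strong energy condition. Ever expanding models on $S^3$ which respect that condition were found by \citet{CH} among spatially homogeneous solutions. We know of no published stability theorem without symmetry for non-accelerated eternal expansion on $S^3$, or on general closed manifolds. On the Weyl geometric side, \citet{Scholz09} studied the balance of closed Weyl universes by a scalar field, again with Robertson-Walker symmetry.

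The texture wound around a closed universe is due to \citet{Davis}, and its cosmology was developed by \citet{KT}. That rigidity can cure an imaginary sound speed is known from solid dark matter \citep{BS}. \citet{CHKL} found the texture on $S^3$ to be {\em unstable} when its back reaction on the metric is neglected. Theorem \ref{thm Weyl} shows that the full equations, with the texture as the only source, behave in the opposite way.

We borrow several tools. The identity map from a metric to its positive Ricci tensor is harmonic \citep{Hamilton,DK}. The operator $\Ric+\Lambda g$ was inverted near Ricci parallel metrics by \citet{Delay}. Our equilibria are fixed points of a normalized Ricci-harmonic flow \citep{Muller}, and the quadratic form of section 7 is the analogue of the second variation of the expander entropy \citep{Zhu}. Our gauge combines the device of \citet{DeTurck} with gauge source functions, whose use for producing damping follows \citet{Ringstrom08}.

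An {\em integrable Weyl metric} is a class of pairs $(g,\varphi)$, with $g$ Lorentzian and $\varphi$ a closed 1-form, under the scale transformations $(g,\varphi)\mapsto(\Omega^2g,\varphi-d\log\Omega)$. Here $\varphi$ is always exact, so there is a {\em Riemann gauge} $(\tilde g,0)$. The Ricci tensor of the Weyl metric is $\Ric(\tilde g)$ and is scale invariant. The scalar curvature $\overline R=\tr_g\Ric(\tilde g)$ has weight $-2$. A gauge in which $\overline R$ is constant is a {\em Weyl gauge}.

Space is a connected Riemannian manifold $(\Sigma,\gamma)$ of dimension $n\ge2$, closed unless we say otherwise. We put
\[ m=n-1,\qquad \eta=-dt^2+\gamma ,\]
and write $\pi:\R\times\Sigma\to\Sigma$ for the projection and a dot for $\partial_t$. On $\Sigma$ we identify vectors with 1-forms by $\gamma$. The Levi-Civita connection is $D$, and $\delta=-\dv$ has the adjoint $\delta^*Y=\frac12L_Y\gamma$. The symbol $\Delta$ denotes the nonnegative Hodge Laplacian on functions and 1-forms, and the Lichnerowicz Laplacian on symmetric 2-tensors. The $L^2$ product and norm are $\ip{\cdot}{\cdot}$ and $\|\cdot\|$, and $k^\circ$ is the trace free part of $k$.

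For two metrics $g,G$ of any signature on one manifold set
\[ W(g,G)^\mu=g^{\alpha\beta}\big(\Gamma(g)-\Gamma(G)\big)^\mu_{\alpha\beta},\qquad \beta_g(S)=\dv_gS-\tfrac12d\,\tr_gS .\]
With $\Box=g^{\alpha\beta}\nabla_\alpha\nabla_\beta$ one has
\begin{equation}\label{Bianchi}
\begin{gathered}
\beta_g(\Ric(g))=\beta_g(g)=0,\qquad \beta_g(L_Zg)=\Box Z+\Ric(Z),\\
\beta_g(G)=-G(W(g,G),\cdot).
\end{gathered}
\end{equation}
The last identity follows by expressing $\nabla G$ through $\Gamma(g)-\Gamma(G)$. The derivatives with respect to $g$ in the direction $k$ are \citep[1.174]{Besse}
\begin{equation}\label{variations}
2\Ric'(k)=\Delta_gk+L_{\beta_g(k)}g,\qquad W'(k)=\beta_g(k)-\mathcal C(k),
\end{equation}
where $\Delta_g$ is the Lichnerowicz operator of $g$ and $\mathcal C(k)^\mu=k^{\alpha\beta}(\Gamma(g)-\Gamma(G))^\mu_{\alpha\beta}$.

\section{Scale covariant gravity with a texture source}
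Let $\Phi$ map space-time to a fixed Riemannian manifold $(\Sigma,h)$. In four dimensions the matter Lagrangian
\[ L_m=-(8\pi g_N)^{-1}\,\phi^*\phi\;\tr_g\Phi^*h \]
has the required weight $-4$. Here $\phi$ is the vacuum field of weight $-1$ and $g_N$ is Newton's constant. We insert the matter tensor of $L_m$ into the scale covariant Einstein equation of \citet[section 3]{Scholz07}, without electromagnetic and cosmological terms. As in his section 6, the stress tensor of $\phi$ is omitted.\footnote{It vanishes identically if $\phi$ is scale covariantly constant.} Then $\phi$ cancels, and trace reversal gives
\begin{equation}\label{field}
\Ric(\tilde g)=\Phi^*h .
\end{equation}
Both sides are scale invariant. We study this equation in every dimension $n+1$.

In Riemann gauge, (\ref{field}) is the Einstein-wave map system. Indeed $\beta_{\tilde g}(\Phi^*h)=h(\tau(\Phi),d\Phi)$, with $\tau(\Phi)$ the tension field. All our maps are submersions, so the wave map equation $\tau(\Phi)=0$ follows from (\ref{field}). The strong energy condition holds because $\Phi^*h\ge0$. The dominant one holds because at each point the matter tensor is a sum of tensors of massless scalar fields.

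For $H>0$ consider the Weyl metric $[(\eta,H\,dt)]$ on $\R\times\Sigma$. Its Riemann gauge is the cone
\[ \tilde g=e^{2Ht}\eta=-d\tau^2+H^2\tau^2\gamma,\qquad \tau=H^{-1}e^{Ht}.\]
Its Ricci tensor is $\pi^*h$, where
\begin{equation}\label{h}
h:=\Ric(\gamma)+mH^2\gamma .
\end{equation}
We call $(\gamma,H)$ {\em admissible} if $h$ is positive definite. Then $(\tilde g,\pi)$ solves (\ref{field}), and we call it the {\em equilibrium} $U(\gamma,H)$. By (\ref{Bianchi}), $W(\gamma,h)=0$. The target metric $h$ stays fixed when the equilibrium is perturbed.

For $n=3$ and constant curvature $\kappa$ we obtain the Weyl universes, with $h=2(\kappa+H^2)\gamma$. They are admissible exactly if $\zeta>-1$, i.e., if their relative energy density $\zeta+1$ is positive. The target has sectional curvature $\zeta/(2\zeta+2)$. Thus $\zeta$ is determined by a coupling constant, which may take any value below $\frac12$.

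{\em Initial data} consist of a metric $q$, a second fundamental form $K$, the initial map, and its future normal derivative $X$. A map which is $C^1$-close to the identity is a diffeomorphism. We may therefore take the initial map to be the identity, and $X$ is a vector field on $\Sigma$. Data are always assumed to be smooth and to satisfy the constraints
\begin{equation}\label{constraints}
\begin{aligned}
R(q)-|K|_q^2+(\tr_qK)^2&=\tr_qh+h(X,X),\\
\dv_qK-d\,\tr_qK&=h(X,\cdot).
\end{aligned}
\end{equation}
The equilibrium has the data $(\gamma,H\gamma,0)$. We measure the distance from them by
\[ \e_s=\|q-\gamma\|_{H^{s+1}}+\|K-H\gamma\|_{H^s}+\|X\|_{H^{s+1}} .\]
There are many nearby data.

\begin{lem}\label{lem data}
Let $q_0$ be a smooth metric and $K_0$ a smooth, $q_0$-trace free symmetric tensor, with $(q_0,K_0)$ close to $(\gamma,0)$ in $H^j$, $j>\frac n2+2$. There is a unique $\psi$, small in $H^j$, such that
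\[ q=e^{2\psi}q_0,\qquad K=Hq+K_0,\qquad h(X,\cdot)=\dv_qK_0 \]
solves (\ref{constraints}). It is smooth, and $\|\psi\|_{H^j}\le C\|(q_0-\gamma,K_0)\|_{H^j}$.
\end{lem}
\begin{proof}
The second constraint holds by construction. The first reads
\[ R(q)+nmH^2-|K_0|_q^2-\tr_qh-h(X,X)=0 .\]
Since $\tr_\gamma h=R(\gamma)+nmH^2$, its derivative in $\psi$ at the equilibrium is the isomorphism $2m(\Delta+nH^2):H^j\to H^{j-2}$. Apply the implicit function theorem and elliptic regularity.
\end{proof}

For a space-time tensor $u$ we take norms with respect to $dt^2+\gamma$ and write, at a fixed time,
\[ \n us=\|u\|_{H^{s+1}}+\|\dot u\|_{H^s},\qquad z(u)=\|u\|_{C^2}+\|\dot u\|_{C^1}.\]
Then $z(u)\le C\n us$ for $s>\frac n2+1$.

We call $U(\gamma,H)$ {\em stable with rate $\nu$ and orders $(r,s)$} if there are $C,\e_*>0$ with the following property. For all data with $\e_s\le\e_*$, the future maximal globally hyperbolic development is future causally geodesically complete and can be written as $[0,\infty)\times\Sigma$ with
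\begin{equation}\label{decay}
\Phi=\pi,\qquad \tilde g=e^{2Ht}(\eta+u),\qquad \n{u(t)}r\le C\e_s\,e^{-\nu t}.
\end{equation}

Instability should not depend on coordinates or scale. At a space-time point form $b^{ij}=\tilde g^{\mu\nu}\partial_\mu\Phi^i\partial_\nu\Phi^j$, which is a tensor at the image point in $\Sigma$. Where $\tr_\gamma b\neq0$ define the {\em distortion}
\[ \dist=\Big|\frac{n\,b}{\tr_\gamma b}-\gamma^{-1}\Big|_\gamma .\]
This scalar is scale invariant and vanishes on $U(\gamma,H)$. For a solution of the form (\ref{decay}) with small $u$, whose spatial part is $k$,
\begin{equation}\label{distortion}
\dist=|k^\circ|+O(|u|^2).
\end{equation}
We call $U(\gamma,H)$ {\em unstable} if there are $d_0>0$ and data converging in $C^\infty$ to $(\gamma,H\gamma,0)$, each of whose future developments contains a point with $\dist\ge d_0$.

Replacing $(\gamma,t)$ by $(H^2\gamma,Ht)$ multiplies $\tilde g$ by a constant and leaves $h$ unchanged. {\em In the derivations of sections 4 to 8 we therefore set $H=1$.}

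\section{Warp gauge without symmetry}
We look for solutions with $\Phi=\pi$ and $\tilde g=e^{2t}g$. The scale connection of the gauge $g$ is then exactly $dt$, and it remains to choose the function $t$. On $\R\times\Sigma$ define
\[ G=h-m\,dt^2,\qquad W=W(g,G),\qquad V=W-m\nabla t-m\,\partial_t ,\]
where $\nabla$ and $\Box$ refer to $g$. Our gauge condition is $V=0$. It holds for $g=\eta$, because there $W=0$ and $\nabla t=-\partial_t$. The time component of $V$ is
\begin{equation}\label{V0}
V^0=-\big(\Box t+m\,g(\nabla t,\nabla t)+m\big).
\end{equation}
The conformal transformation law of the Ricci tensor therefore takes the form
\begin{equation}\label{conformal}
\Ric(\tilde g)-h=\Ric(g)+mg-G-m\nabla^2t+V^0g .
\end{equation}
As the {\em reduced equation} we choose
\begin{equation}\label{reduced1}
\Ric(g)+mg-G=m\nabla^2t+\tfrac12L_Vg .
\end{equation}
When the definition of $V$ is inserted the Hessians of $t$ cancel, and we are left with
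\begin{equation}\label{reduced}
2\Ric(g)-L_Wg+m\,\dot g+2m\,g=2G .
\end{equation}
This is an autonomous system of wave equations with principal part $-g^{\alpha\beta}\partial_\alpha\partial_\beta$.

Next we derive an equation for $V$, which we identify with a 1-form by $g$. The right hand side of (\ref{reduced1}) is $\frac12L_Zg$ with $Z=V+m\nabla t$. By (\ref{Bianchi}),
\[ 2G(W)=\Box Z+\Ric(Z).\]
Using $G(\partial_t)=-m\,dt$ and $\Box\,dt=d\,\Box t+\Ric(\nabla t)$, this becomes
\[ \Box V+(\Ric-2G)(V)+m\,d\,\Box t+2m\,(\Ric+mg-G)(\nabla t)=0 .\]
By (\ref{reduced1}) the last term equals
\[ m^2\,d\big(g(\nabla t,\nabla t)\big)+m\big(\nabla_{\nabla t}V+dV^0-\nabla^2t(V)\big).\]
The three exact forms cancel by (\ref{V0}). Hence
\begin{equation}\label{Veq}
\Box V+m\nabla_{\nabla t}V+\big(\Ric(g)-m\nabla^2t-2G\big)(V)=0 .
\end{equation}
With the coefficients of $g=\eta$ we have $G=\Ric(\gamma)+m\eta$, and (\ref{Veq}) reads
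\begin{equation}\label{Vlin}
\ddot V+m\dot V+(\Delta+2m)V=0 .
\end{equation}

Given data $(q,K,X)$ near the equilibrium, put at $t=0$
\[ g=-dt^2+q_{ij}(dx^i-X^idt)(dx^j-X^jdt),\qquad \dot g_{ij}=(2K-2q-L_Xq)_{ij}.\]
Then $(e^{2t}g,\pi)$ induces $(q,K,X)$. The remaining derivatives $\dot g_{0\mu}$ enter $V_i$ only through $g^{00}\dot g_{0i}$, and $V_0$ only through $\frac12g^{00}\dot g_{00}$. We fix them by requiring $V=0$ at $t=0$.

Let $g$ solve (\ref{reduced}) with these Cauchy data. By (\ref{conformal}) and (\ref{reduced1}), the tensor $S=\Ric(\tilde g)-h$ equals $\frac12(dt\otimes\dot V+\dot V\otimes dt)$ at $t=0$. There
\[ \big(S-\tfrac12(\tr_gS)\,g\big)(\nabla t,\cdot)=\tfrac12g^{00}\dot V .\]
The left hand side vanishes by the constraints. Thus $V=\dot V=0$ initially, and uniqueness for the linear wave equation (\ref{Veq}) gives $V\equiv0$. Together with the Sobolev product estimates, this proves:

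\begin{prop}\label{prop gauge}
If $g$ solves (\ref{reduced}) and $V=0$, then $(e^{2t}g,\pi)$ solves (\ref{field}). Data with small $\e_s$, $s>\frac n2+1$, determine Cauchy data for (\ref{reduced}) with $\n{g-\eta}s\le C\e_s$. The resulting solution has $V=0$ and induces the given data.
\end{prop}

Now write $g=\eta+u$, with components $f=u_{00}$, $\omega_i=u_{0i}$ and $k_{ij}=u_{ij}$. Both $\eta$ and $G$ are product metrics. By (\ref{variations}) the linearization $\Lin u$ of (\ref{reduced}) has the three components
\begin{equation}\label{linear}
\begin{aligned}
&\ddot f+m\dot f+(\Delta+2m)f,\\
&\ddot\omega+m\dot\omega+(\Delta+2m)\omega+\mathcal C(\dot k),\\
&\ddot k+m\dot k+Pk .
\end{aligned}
\end{equation}
Here, with $H$ restored,
\begin{equation}\label{P}
Pk=\Delta k+2mH^2k+L_{\mathcal C(k)}\gamma,\qquad \mathcal C(k)^i=k^{jl}\big(\Gamma(\gamma)-\Gamma(h)\big)^i_{jl}.
\end{equation}
We call $P$ the {\em stability operator}. If $\Ric(\gamma)$ is parallel, then $\mathcal C=0$.

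After division by $-g^{00}$, the full equation (\ref{reduced}) becomes
\begin{equation}\label{full}
\Lin u=N(u):=a^{ij}D_iD_ju+a^iD_i\dot u+F(x,u,Du,\dot u).
\end{equation}
The coefficients $a^{ij}=-g^{ij}/g^{00}-\gamma^{ij}$ and $a^i=-2g^{0i}/g^{00}$ vanish for $u=0$. The function $F$ is smooth and vanishes to second order at $(u,Du,\dot u)=0$.

\section{Energy estimates}
We use two standard facts. The first is local existence. For a small fixed $z_0$, smooth Cauchy data for (\ref{full}) with $z(u)<z_0$ have a unique smooth solution, which can be continued as long as $z(u)\le z_0$ (\citealp[section 6.4]{Hormander}; \citealp[chapter 9]{Ringstrom09}; the passage to manifolds uses finite propagation speed). The second consists of the Moser estimates \citep[section 13.3]{Taylor}. They state that
\[ \|D^iv\otimes D^{j-i}w\|\le C_j\big(\|v\|_{C^0}\|w\|_{H^j}+\|v\|_{H^j}\|w\|_{C^0}\big),\qquad 0\le i\le j,\]
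and that $\|\Psi(x,v)\|_{H^j}\le C_j\|v\|_{H^j}$ for smooth $\Psi$ with $\Psi(x,0)=0$ and uniformly bounded $v$. For $z(u)\le z_0$ they give
\begin{equation}\label{Moser}
\big\|D^jN(u)-a^{il}D_iD_lD^ju-a^iD_iD^j\dot u\big\|\le C_j\,z(u)\n uj .
\end{equation}

The next estimate allows growth, but its exponent does not depend on the order of differentiation.

\begin{lem}\label{lem energy}
There is $c_0>0$ with the following property. For each integer $s\ge0$ there is an energy $E_s$, equivalent to $\n us^2$, such that solutions of (\ref{full}) with $z(u)\le z_0$ satisfy
\[ \dot E_s\le\big(2c_0+C_s\,z(u)\big)E_s .\]
\end{lem}
\begin{proof}
For $v=D^ju$ put
\[ e_j=\int_\Sigma|\dot v|^2+(\gamma^{il}+a^{il})\,D_iv\cdot D_lv+|v|^2 .\]
Differentiation of (\ref{full}) gives
\[ \ddot v-(\gamma^{il}+a^{il})D_iD_lv-a^iD_i\dot v=B(Dv,\dot v)+r_j .\]
Here $B$ comes from the first order terms of $\Lin$. It does not act on the $j$ new indices, so its pointwise norm is bounded independently of $j$. The remainder $r_j$ contains the terms in (\ref{Moser}), and linear terms with at most $j$ derivatives of $u$ or $j-1$ derivatives of $\dot u$.

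Multiply by $2\dot v$ and integrate by parts. The linear part of $r_j$ contributes at most $Ce_0$ for $j=0$, and at most $e_j+C_j\sum_{i<j}e_i$ for $j\ge1$. Hence
\[ \dot e_j\le c\,e_j+C_j\sum_{i<j}e_i+C_j\,z(u)\n uj^2 \]
with $c$ independent of $j$. Take $E_s=\sum_{j\le s}\vartheta^je_j$. If $\vartheta=\vartheta(s)>0$ is small, the middle terms add up to at most $E_s$. The claim follows with $2c_0=c+1$.
\end{proof}

\begin{lem}\label{lem complete}
Let $u$ be smooth on $[0,\infty)\times\Sigma$ with $z(u)\le z_0e^{-\nu t}$, $\nu>0$. Then $\tilde g=e^{2t}(\eta+u)$ is future causally geodesically complete, and the slices $t=const$ are Cauchy surfaces.
\end{lem}
\begin{proof}
A future directed causal vector $Y$ satisfies $|Y|\le CY^0$. So $t\to\infty$ along every future inextendible causal curve, and the slices are Cauchy surfaces. Let $Y$ be the tangent of a geodesic with $\tilde g(Y,Y)\in\{0,-1\}$. The quantity $p=-\tilde g(Y,\partial_t)$ is comparable to $e^{2t}Y^0$. Its derivative in the affine parameter is
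\[ -\tfrac12(\partial_t\tilde g)(Y,Y)=-\tilde g(Y,Y)-\tfrac12e^{2t}\dot u(Y,Y).\]
Therefore $d(p^2)/dt\le Ce^{2t}+Ce^{-\nu t}p^2$, and Gronwall's inequality gives $p\le Ce^t$. So $Y^0\le Ce^{-t}$, and the affine length $\int dt/Y^0$ is infinite.
\end{proof}

A future complete development has no proper future extension. By proposition \ref{prop gauge} and lemma \ref{lem complete}, stability thus follows once small solutions of (\ref{full}) are shown to obey the estimate in (\ref{decay}).

\section{Weyl universes}
In this section $n=3$, and $\gamma$ has constant curvature $\kappa$. Besides closed spaces we admit Euclidean and hyperbolic space. There the data are assumed to have finite $\e_j$ for all $j$. These spaces have bounded geometry, so sections 4 and 5 apply unchanged.

We have $\mathcal C=0$ and $m=2$, hence $\Lin u=\ddot u+2\dot u+(\Delta+4)u$. The operator $\Delta$ is nonnegative on functions, on 1-forms and on pure trace tensors. It preserves trace free tensors, and on them $\Delta=D^*D+6\kappa$. For trace free $k$, commuting derivatives gives the identity \citep[cf.][]{Koiso}
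\[ \|Dk\|^2=\tfrac12\int_\Sigma|D_ik_{jl}-D_jk_{il}|^2+\|\delta k\|^2-3\kappa\|k\|^2 .\]
So $\Delta\ge3\min(\kappa,0)$ on all components. Since $\kappa=\zeta>-1$ in our units,
\begin{equation}\label{gap}
\Lambda:=\Delta+3\ \ge\ 3\min(\zeta+1,1)>0 .
\end{equation}

\begin{thm}\label{thm Weyl}
Let $\Sigma$ be a closed or simply connected 3-dimensional space form, let $\zeta=\kappa/H^2>-1$, and let $s\ge4$ be even. Then the Weyl universe $U(\gamma,H)$ is stable with rate $H$ and orders $(s,s)$. Each perturbed solution has a Weyl gauge $(g_W,\varphi_W)$ with $\overline R=6H^2(\zeta+1)$, and
\[ \|g_W-\eta\|_{H^{s+1}}+\|\varphi_W-H\,dt\|_{H^s}\le C\e_s\,e^{-Ht}.\]
If $\Sigma$ is closed, the rate is optimal: there are data with arbitrarily small $\e_s$ for which $\limsup_{t\to\infty}e^{Ht}\max_\Sigma\dist>0$.
\end{thm}
\begin{proof}
The tensor $w=e^tu$ satisfies $\ddot w+\Lambda w=e^tN(u)$. Put $v=\Lambda^{s/2}w$ and
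\[ E=\|\dot v\|^2+\ip{\Lambda v}v+\int_\Sigma a^{ij}D_iv\cdot D_jv .\]
By (\ref{gap}) and elliptic estimates, $E$ is equivalent to $e^{2t}\n us^2$ while $z(u)$ is small. The differential operator $\Lambda^{s/2}$ has scalar principal symbol. As in (\ref{Moser}), it follows that
\[ \big\|\ddot v+\Lambda v-a^{ij}D_iD_jv-a^iD_i\dot v\big\|\le Cz(u)\,e^t\n us .\]
Pairing with $2\dot v$ and integrating by parts gives
\[ \dot E\le Cz(u)E\le Ce^{-t}E^{3/2}.\]
If $E(0)$ is small, then $E\le2E(0)$ by continuity. Hence $z(u)$ stays small, the solution is global, and $\n us\le C\e_se^{-t}$. This proves stability.

In the gauge $(g,dt)$, equation (\ref{field}) gives $\overline R=g^{ij}h_{ij}$. Weyl gauge is therefore reached with $\Omega^2=\frac13g^{ij}\gamma_{ij}$. This factor is a smooth function of $u$, without derivatives, and equals $1$ for $u=0$. The estimate for $g_W=\Omega^2g$ and $\varphi_W=dt-d\log\Omega$ follows.

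For optimality choose a trace free tensor $k_0$ with $\|k_0\|=1$ and $\Lambda k_0=\chi^2k_0$, $\chi>0$. Apply lemma \ref{lem data} with $q_0=\gamma+\e k_0$ and $K_0=0$. Then $\e_s=O(\e)$. The function $y=e^t\ip k{k_0}$ satisfies
\[ y(0)=\e+O(\e^2),\qquad \ddot y+\chi^2y=O(\e^2e^{-t}).\]
By variation of constants, $y$ approaches a harmonic oscillation of amplitude at least $\e-C\e^2$. Now use (\ref{distortion}) and $|u|^2=O(e^{-2t})$.
\end{proof}

Scholz's attractor theorem concerns geometries in which Weyl gauge and warp gauge coincide from the start. Here the two gauges approach each other as a consequence of the field equation.

Lemma \ref{lem data} also indicates why the instability of \citet{CHKL} is absent. Their modes move the texture by conformal diffeomorphisms of $S^3$. In our description this changes $q$ by a conformal factor only. But for $K=Hq$ the constraints force such a factor, if it is close to $1$, to equal $1$.

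\section{The stability operator}
We return to a general admissible metric on a closed manifold. The operator $P$ is elliptic with principal part $D^*D$. It has compact resolvent, and the real parts of its eigenvalues are bounded below. Since $\mathcal C(\gamma)=W(\gamma,h)=0$, we have for functions $\psi$
\begin{equation}\label{trace}
P(\psi\gamma)=\big((\Delta+2m)\psi\big)\gamma .
\end{equation}
In particular $2m$ is an eigenvalue.

The term $L_{\mathcal C(k)}\gamma$ is in general not symmetric in $L^2$. We shall factor $P$ into two symmetric operators. Regard $h$ as a positive endomorphism of 1-forms. For a given $k$ put $T=2\Ric'(k)+2mk$ and $Y=W'(k)$. By (\ref{variations}),
\begin{gather*}
Pk=T-2\delta^*Y,\qquad T=(\Delta+2m)k-2\delta^*\delta k-D^2\tr\,k,\\
\tfrac12\tr\,T=(\Delta+m)\,\tr\,k+\delta\delta k .
\end{gather*}
By (\ref{Bianchi}), every metric $q$ satisfies $\beta_q(\Ric(q)+mq-h)=h(W(q,h),\cdot)$. Linearization at $\gamma$ gives $\dv\,T=2hY+\frac12d\,\tr\,T$. Now define
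\[ \psi=\tr\,k+(\Delta+m)^{-1}\delta\delta k,\qquad Qk=T+D^2\psi ,\]
so that $(\Delta+m)\psi=\frac12\tr\,T$. We have
\[ \dv\,D^2\psi=-d\Delta\psi+\Ric(d\psi)=h\,d\psi-d(\Delta+m)\psi .\]
Adding the two divergences gives $\delta Qk=-h(2Y+d\psi)$. Therefore
\begin{equation}\label{factor}
P=AQ,\qquad A:=1+\delta^*h^{-1}\delta .
\end{equation}
Explicitly $Q=\Delta+2m-2\delta^*\delta+D^2(\Delta+m)^{-1}\delta\delta$, which is symmetric. With $H$ restored, its quadratic form is
\begin{equation}\label{form}
\ip{Qk}k=\ip{\Delta k}k+2mH^2\|k\|^2-2\|\delta k\|^2+\ip{(\Delta+mH^2)^{-1}\delta\delta k}{\delta\delta k}.
\end{equation}

The operator $A$ is symmetric, and $A\ge1$. It is invertible on smooth tensors, with inverse $1-\delta^*(h+\delta\delta^*)^{-1}\delta$, because $h+\delta\delta^*$ is elliptic and positive. So $\ip kl_*=\ip{A^{-1}k}l$ is a scalar product on smooth tensors. From $\ip kl^2\le\ip{A^{-1}k}k\ip{Al}l$ we get
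\begin{equation}\label{norms}
C^{-1}\|k\|_{H^{-1}}\le\|k\|_*\le\|k\| .
\end{equation}

\begin{prop}\label{prop P}
The operator $P$ is symmetric for $\ip\cdot\cdot_*$, and its spectrum is real. Its least eigenvalue $\lambda=\lambda(\gamma,H)$ satisfies $\lambda\le2mH^2$, and
\[ \ip{Qk}k=\ip{Pk}k_*\ge\lambda\|k\|_*^2\qquad\mbox{for all smooth }k .\]
Hence $\lambda>0$ if and only if the form (\ref{form}) is positive definite, and $\lambda<0$ if and only if it takes a negative value.
\end{prop}
\begin{proof}
Symmetry follows from (\ref{factor}). Eigentensors are smooth, so the eigenvalues are real. The upper bound comes from (\ref{trace}).

For the inequality we use an argument of \citet{Lax}. Let $c>-\lambda$. The resolvent $R=(P+c)^{-1}$ preserves smoothness, is $*$-symmetric, and has spectral radius $(\lambda+c)^{-1}$ on $L^2$. If $\|k\|_*=1$, repeated use of the Cauchy-Schwarz inequality gives
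\[ \|Rk\|_*^{2^j}\le\|R^{2^j}k\|_*\le\|R^{2^j}\|_{L^2\to L^2}\,\|k\| .\]
Letting $j\to\infty$ we obtain $\|Rk\|_*\le(\lambda+c)^{-1}$. Thus $\|(P+c)k\|_*^2\ge(\lambda+c)^2\|k\|_*^2$ for all smooth $k$. Subtract $c^2\|k\|_*^2$, divide by $2c$, and let $c\to\infty$. Equality holds on an eigentensor for $\lambda$, which gives the last statement.
\end{proof}

\begin{lem}\label{lem decay}
Let $0<\nu<\frac m2$ and $\nu(m-\nu)<\lambda$. Then every smooth $u$ satisfies
\[ \n{u(t)}{-2}\le Ce^{-\nu t}\n{u(0)}0+C\int_0^te^{-\nu(t-t')}\|\Lin u(t')\|\,dt' .\]
\end{lem}
\begin{proof}
By Duhamel's principle we may assume $\Lin u=0$. Put $\mu=\nu(m-\nu)$ and $w=e^{\nu t}k$. Then
\[ \ddot w+(m-2\nu)\dot w+(P-\mu)w=0 ,\]
so $\|\dot w\|_*^2+\ip{(P-\mu)w}w_*$ does not increase. This quantity is at least $\|\dot w\|_*^2+(\lambda-\mu)\|w\|_*^2$. By (\ref{form}) and (\ref{norms}) it is initially at most $C\n{u(0)}0^2$. Hence
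\[ \|k\|_{H^{-1}}+\|\dot k\|_{H^{-1}}\le Ce^{-\nu t}\n{u(0)}0 .\]
The conditions on $\nu$ are open, so this also holds with some $\nu'>\nu$.

On functions and 1-forms we have $\Delta+2m\ge2m\ge\lambda$. The same argument in $L^2$, after applying powers of $\Delta+1$, shows that the free evolution of $f$ and $\omega$ decays with rate $\nu$ in every norm $\n\cdot j$. The source $\mathcal C(\dot k)$ in (\ref{linear}) decays in $H^{-1}$ with rate $\nu'$. By Duhamel's principle $\n\omega{-1}$ decays with rate $\nu$.
\end{proof}

\section{Stability criterion}
Lemma \ref{lem decay} loses derivatives, and lemma \ref{lem energy} gives no decay. The two can be combined because $c_0$ does not depend on $s$.

\begin{thm}\label{thm criterion}
Let $\Sigma$ be closed of dimension $n\ge2$, and let $(\gamma,H)$ be admissible.
\begin{itemize}
\item[(i)] Suppose $\lambda>0$. Let $r>\frac n2+1$ be an integer, and let $0<\nu<\frac12mH$ satisfy $\nu(mH-\nu)<\lambda$. Then there is $s$ such that $U(\gamma,H)$ is stable with rate $\nu$ and orders $(r,s)$.
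\item[(ii)] Suppose $\lambda<0$. Then $U(\gamma,H)$ is unstable.
\end{itemize}
\end{thm}
\begin{proof}
(i) Choose $\nu_1\in(\nu,2\nu)$ which still satisfies the conditions of lemma \ref{lem decay}. Then choose $s>r$ so large that
\[ (1-\theta)\nu_1-\theta c_0\ge\nu,\qquad \theta=\frac{r+2}{s+2}.\]
Let $\e=\e_s>0$ be small. Suppose that $\n ur\le\e^{1/2}e^{-\nu t}$ on $[0,T]$, as is the case for small $T$. Then $\int_0^Tz(u)\,dt\le C$ and $\|N(u)\|\le C\e e^{-2\nu t}$. Lemmas \ref{lem energy} and \ref{lem decay} give
\[ \n us\le C\e\,e^{c_0t},\qquad \n u{-2}\le C\e\,e^{-\nu_1t},\]
with $C$ independent of $T$. By interpolation,
\[ \n ur\le C\n u{-2}^{1-\theta}\n us^\theta\le C\e\,e^{-\nu t}.\]
For small $\e$ this improves the supposition. The solution is therefore global and satisfies (\ref{decay}).

(ii) We construct a solution which leaves the equilibrium at $t=-\infty$. The use of an approximation of high order follows \citet{Grenier}.

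{\em Approximate solution.} Let $\sigma>0$ solve $\sigma^2+m\sigma+\lambda=0$, and let $Pk_1=\lambda k_1$ with $k_1\neq0$. By (\ref{trace}), $k_1^\circ\not\equiv0$. Let $u_1$ have the components
\[ f_1=0,\qquad \omega_1=-\sigma(\sigma^2+m\sigma+\Delta+2m)^{-1}\mathcal C(k_1),\qquad k_1 .\]
Then $\Lin(e^{\sigma t}u_1)=0$. For $j\ge2$ consider the operator $v\mapsto e^{-j\sigma t}\Lin(e^{j\sigma t}v)$ on smooth time independent tensors. By (\ref{linear}) it is triangular, and it is invertible because $j^2\sigma^2+mj\sigma+\lambda>0$.

Fix $J\ge1$ with $(J+1)\sigma>c_0$, and put $\bar u=\sum_{j=1}^Je^{j\sigma t}u_j$. Expand $N(\bar u)$ in powers of $e^{\sigma t}$. Since $N$ vanishes to second order, the $j$-th coefficient depends on $u_1,\dots,u_{j-1}$ only. So we can choose $u_2,\dots,u_J$ successively such that
\[ \Lin\bar u-N(\bar u)=O(e^{(J+1)\sigma t})\qquad\mbox{in every }C^l,\quad t\to-\infty .\]

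{\em Exact solution.} Let $\bar u+v$ solve (\ref{full}) with $v=\dot v=0$ at $t=-T$. Suppose that $z(v)\le e^{\sigma t}$ on an interval starting at $-T$ and contained in $(-\infty,t_0]$, with $t_0$ very negative. Evaluate $a^{ij}$ and $a^i$ at $\bar u+v$. Subtracting the equations for $\bar u+v$ and $\bar u$ and using the Moser estimates, we obtain
\[ \big\|\Lin v-a^{ij}D_iD_jv-a^iD_i\dot v\big\|_{H^s}\le C_se^{\sigma t}\n vs+C_se^{(J+1)\sigma t}.\]
The proof of lemma \ref{lem energy}, applied to $v$, now gives
\[ \dot E_s\le(2c_0+C_se^{\sigma t})E_s+C_se^{(J+1)\sigma t}E_s^{1/2}.\]
Since $(J+1)\sigma>c_0$, it follows that $\n vs\le C_se^{(J+1)\sigma t}$ for every $s$, with constants independent of $T$ and $t_0$. Taking one $s>\frac n2+1$ and decreasing $t_0$, we improve the supposition on $z(v)$. Hence the solutions exist on $[-T,t_0]$ and obey all these bounds. The equation bounds the higher time derivatives as well. As $T\to\infty$, a subsequence converges to a smooth solution of (\ref{full}) on $(-\infty,t_0]\times\Sigma$ with
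\[ u=e^{\sigma t}u_1+O(e^{2\sigma t})\qquad\mbox{in every }C^l .\]

{\em Gauge condition.} The vector field $V$ of this solution is $O(e^{\sigma t})$, together with its derivatives. It satisfies (\ref{Veq}), whose coefficients differ from those of (\ref{Vlin}) by $O(e^{\sigma t})$. So the positive definite energy
\[ E=\|\dot V\|^2+\ip{(\Delta+2m)V}V+\int_\Sigma a^{ij}D_iV\cdot D_jV \]
obeys $\dot E\le Ce^{\sigma t}E$, and it tends to $0$ as $t\to-\infty$. By Gronwall's inequality $V\equiv0$. By proposition \ref{prop gauge} we have a solution of (\ref{field}). In particular the constraints hold on every slice.

{\em Instability.} By (\ref{distortion}) and $k_1^\circ\not\equiv0$ there is $t_1<t_0$ with $d_0:=\max_\Sigma\dist(t_1)>0$. Equation (\ref{reduced}) and the condition $V=0$ are autonomous. Hence each translate $u(t-T)$ also gives a solution of (\ref{field}). As $T\to\infty$, its data at $t=0$ tend to $(\gamma,\gamma,0)$ in $C^\infty$. Its distortion reaches $d_0$ at the time $T+t_1$.
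\end{proof}

\section{Examples and conclusion}
If $\Ric(\gamma)$ is parallel, (\ref{P}) shows that $\lambda$ is $2mH^2$ plus the least eigenvalue of the Lichnerowicz Laplacian. Round spheres and flat tori of every dimension are therefore stable for all $H>0$. For an arbitrary metric a large $H$ suffices.

\begin{thm}\label{thm all}
For every closed Riemannian manifold $(\Sigma,\gamma)$ of dimension $n\ge2$ there is $H_0$ such that, for all $H>H_0$, the pair $(\gamma,H)$ is admissible and $\lambda(\gamma,H)>0$. So $U(\gamma,H)$ is stable as in theorem \ref{thm criterion}(i). In particular, the Einstein-wave map system with target (\ref{h}) has a nonempty open set of initial data on $\Sigma$ whose developments satisfy the strong and dominant energy conditions, are future causally geodesically complete, and approach $-d\tau^2+H^2\tau^2\gamma$ in the sense of (\ref{decay}).
\end{thm}
\begin{proof}
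For large $H$ we have $h\ge\gamma$. The tensor $Dh=D\,\Ric(\gamma)$ does not depend on $H$. So $\Gamma(\gamma)-\Gamma(h)$ is bounded uniformly in $H$, and (\ref{P}) gives
\[ \ip{Pk}k\ge\|Dk\|^2+(2mH^2-c_1)\|k\|^2-2c_2\|k\|\,\|Dk\|,\]
with $c_1,c_2$ depending on $\gamma$ only. Inserting an eigentensor yields $\lambda\ge2mH^2-c_1-c_2^2$.
\end{proof}

Admissibility alone does not imply stability, even on $S^3$. Take a left invariant frame with $[X_1,X_2]=X_3$ and cyclic. A left invariant metric $q=\mathrm{diag}(q_1,q_2,q_3)$ has diagonal Ricci tensor, with \citep{Milnor}
\[ \Ric(X_1,X_1)=\frac{q_1^2-(q_2-q_3)^2}{2q_2q_3}\qquad\mbox{and cyclic.}\]
The Berger metric $\gamma=\mathrm{diag}(1,1,4)$ has $\Ric=\mathrm{diag}(-1,-1,8)$. It is admissible for $H^2>\frac12$. All diagonal metrics satisfy $\nabla_{X_i}X_i=0$, so $W(q,h)=0$ for all of them. For $k=\mathrm{diag}(1,-1,0)$ the formula gives $\Ric'(k)=-\frac32k$, and thus
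\[ Pk=2\Ric'(k)+4H^2k=(4H^2-3)\,k .\]
This equilibrium is unstable for $\frac12<H^2<\frac34$, and stable for large $H$.

Our results concern small perturbations, and the borderline case $\lambda=0$ is left open. They are statements about the Weyl metric and the texture. They do not decide which scale gauge is shown by clocks, and they do not derive the identification of Newton gauge with Weyl gauge on which Scholz's comparison with observations rests. Within these limits they answer his question about stabilizing matter. A texture obeying the classical energy conditions makes every Weyl universe of positive density an attractor for all nearby initial data.

\end{document}
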